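\documentclass[runningheads,12pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[boxed]{algorithm}
\usepackage[noend]{algorithmic}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}
\title{How to divide a matroid fairly}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Matroids are a standard way to describe which bundles an agent may receive, for example through quotas on categories of goods. Whether every matroid constraint is compatible with \emph{envy-freeness up to one good} (EF1) is a long-standing question, open even for additive valuations. We answer it up to one good per agent, for arbitrary monotone valuations, whenever the number $n$ of agents is a prime power. If the goods can be split into $n$ independent sets, then there is an EF1 allocation of all the goods in which each bundle is independent after the removal of at most one good. The main step is a connectivity theorem for fractional allocations that holds in every matroid. The proof also gives three versions in which the constraint is met exactly: (1) under any matroid, some feasible EF1 allocation leaves at most $n-1$ goods unallocated; (2) under cardinality constraints, some complete feasible allocation is EF2; (3) under laminar constraints with one unit of slack, some complete feasible allocation is EF1.
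\end{abstract}

\section{Introduction}
Consider a university that distributes new equipment among its laboratories. Each laboratory has room for only so many microscopes, only so many freezers, and only so many large devices altogether. Its preferences need not be additive, since one instrument may be useless without another. Can the equipment be handed out fairly within these limits? Limits of this kind form a \emph{matroid}, as do the requirements that a set of network links contain no cycle, or that a set of employees can be matched to distinct positions.

The usual fairness benchmark for indivisible goods is \emph{envy-freeness up to one good} (EF1)~\cite{Budish}: any envy toward a bundle must vanish once a single good is taken out of it. Without constraints, EF1 allocations exist for all monotone valuations~\cite{Lipton}. With constraints, much less is known. Biswas and Barman~\cite{BB} obtained EF1 for additive valuations under \emph{cardinality constraints}, which place a quota on each of several disjoint categories. Does EF1 remain attainable under every matroid, and for valuations that are not additive?

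Progress has come from restricting either the valuations or the matroid. For general matroids, B\'erczi, Liu, Reis and Tarnawski~\cite{BLRT} recently settled the case in which all agents share one additive valuation. For general valuations, Cookson, de Raaij, Dupr\'e la Tour and Shah~\cite{CRDS} recently settled the case of \emph{balanced} allocations, in which only the sizes of the bundles are constrained, when the number of agents is a prime power.

We treat general matroids and general valuations together. Suppose that $n$ is a prime power and that the goods can be split into $n$ independent sets; the latter is necessary for allocating them all. We show that there is an EF1 allocation of all the goods in which each bundle is independent after the removal of at most one good (Theorem~\ref{thm:main}). For instance, if the edges of a graph split into $n$ forests, then they have an EF1 allocation in which every agent receives a forest and at most one further edge.

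Our proof follows the outline of~\cite{CRDS}. We find a fractional allocation that is envy-free for suitable virtual valuations, and then round it. The first step needs a highly connected space of fractional allocations, and the argument of~\cite{CRDS} for this is specific to size constraints. We prove the required connectivity for every matroid (Lemma~\ref{lem:acyclic}). The idea is to group the configurations in which one bundle has too little rank by the flat that this bundle spans. Within each group, the homology reduces to that of ordinary matroid complexes.

The same rounding also gives allocations that obey the constraint exactly. Under any matroid, there is a feasible EF1 allocation that omits at most $n-1$ goods (Theorem~\ref{thm:charity}); for two agents, at most one good is lost. Under cardinality constraints, all goods can be allocated feasibly with envy of at most two goods (Theorem~\ref{thm:card}). Under nested quotas that each have one unit of slack, there is a complete feasible EF1 allocation (Theorem~\ref{thm:laminar}).

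These results do not settle the question above in full. They assume that $n$ is a prime power, and for general matroids they give up either feasibility or completeness by at most one good per agent. We return to both limitations in Section~\ref{sec:conclusion}.

\smallskip
\noindent{\bf Related work}
Suksompong~\cite{Suk} surveys fair division under constraints. Besides cardinality constraints, Biswas and Barman~\cite{BB} treated laminar matroids with identical additive valuations. Dror, Feldman and Segal-Halevi~\cite{DFS} proved that EF1 is attainable under base-orderable matroids for two additive agents and for three agents with binary additive valuations. Cookson and Shah~\cite{CS} approach the problem through reductions to partition matroids. For arbitrary matroids, the theorem of~\cite{BLRT} was preceded by that of Akrami, Liu, Raj and V\'egh~\cite{ALRV} for identical tri-valued additive valuations. Oki and Schwarcz~\cite{OS} handled two agents, one of them additive, when the matroid is representable in characteristic zero. For heterogeneous additive valuations under any matroid, a factor-$\frac12$ approximation of EF1 is known for allocations that may be incomplete~\cite{CES}.

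Beyond additive valuations, Kyropoulou, Suksompong and Voudouris~\cite{KSV} found balanced EF1 allocations for two agents. Dupr\'e la Tour~\cite{Dup} studied three agents, also under laminar constraints. For prime-power $n$, Dupr\'e la Tour and Igarashi~\cite{DI} obtained nearly balanced allocations with envy of at most two goods. The closest work is~\cite{CRDS}, which gives exact balancedness and EF1 for prime-power $n$, and for every $n$ when valuations are identical.\footnote{We compare with the text of~\cite{CRDS}. We have not examined the online addendum to which it links.} When $n$ divides the number of goods, their prime-power theorem is the case of a uniform matroid in Theorem~\ref{thm:main}.

Several of our tools are borrowed. From~\cite{CRDS} we take the use of bundles that are one good short, the choice of a pair of such bundles for each agent, and the way such pairs are completed in the proof of Theorem~\ref{thm:main}. The use of virtual valuations that lie between the value of a rounded bundle and its value without one good goes back to Bil\`o et al.~\cite{Bilo} and Igarashi~\cite{Iga}. For uniform matroids, our configuration space is a variant of a complex of Alon, Frankl and Lov\'asz~\cite{AFL}.

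\section{Preliminaries}\label{sec:prelim}
We write $[s]=\{1,\ldots,s\}$, and we abbreviate $S\cup\{g\}$ and $S\setminus\{g\}$ to $S+g$ and $S-g$. There are $n\ge2$ agents and a finite set $M$ of goods. Agent $i\in[n]$ has a \emph{valuation} $v_i\colon2^M\to\bbR$. It is \emph{monotone} if $v_i(S)\le v_i(T)$ whenever $S\subseteq T$.

The constraint is a matroid $\calM$ on $M$, with rank function $\rk$. A \emph{flat} is a set that equals its span. We use the \emph{augmentation property}: if $I$ and $J$ are independent and $|I|<|J|$, then $I+z$ is independent for some $z\in J\setminus I$. We call $\calM$ \emph{$n$-colorable} if $M$ can be partitioned into $n$ independent sets, some of which may be empty.

An \emph{allocation} is a tuple $(A_1,\ldots,A_n)$ of disjoint subsets of $M$. It is \emph{complete} if these sets cover $M$, and \emph{feasible} if they are all independent. Thus a complete feasible allocation exists exactly when $\calM$ is $n$-colorable.

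\begin{definition}[EF$k$ and EF{[1,1]}]
An allocation is \emph{EF$k$} if for all agents $i,\ell$ there is a set $R\subseteq A_\ell$ with $|R|\le k$ and $v_i(A_i)\ge v_i(A_\ell\setminus R)$. It is \emph{EF[1,1]} if for all agents $i,\ell$ there are sets $R'\subseteq A_i$ and $R\subseteq A_\ell$, each of size at most one, with $v_i(A_i\setminus R')\ge v_i(A_\ell\setminus R)$.
\end{definition}

For monotone valuations, EF[1,1] and EF1 are equivalent. Throughout, $n=p^a$ for a prime $p$.

\subsection{Volovikov's theorem and the existence of an envy-free point}
All chain complexes and homology groups have coefficients in $\mathbb{F}_p$. A finite cell complex is \emph{$d$-acyclic} if its reduced homology vanishes in all degrees at most $d$. In particular, $(-1)$-acyclic means nonempty. We use the K\"unneth formula and two other standard facts.
\begin{enumerate}
\item[(F1)] Suppose that a chain complex has a finite filtration by subcomplexes whose successive quotients have no homology in degrees at most $d$. Then the complex has no homology in those degrees.
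\item[(F2)] Let $X_1,\ldots,X_s$ be subcomplexes of a cell complex. If, for every $t\ge1$, each intersection of $t$ of them is $(d-t+1)$-acyclic, then their union is $d$-acyclic.
\end{enumerate}
The first follows from the long exact sequence of a pair. The second follows from the Mayer--Vietoris sequence by induction on $s$.

For a matroid $\calN$, let $L(\calN)$ be the chain complex whose basis consists of the independent sets of $\calN$, with the simplicial boundary map. Here a set $S$ has degree $|S|$, and the empty set is included. The shellability of matroid complexes gives the following.

\begin{theorem}[see Bj\"orner~\cite{Bjo}]\label{thm:shell}
If $\calN$ has rank $s$, then $L(\calN)$ has no homology outside degree $s$.
\end{theorem}

Identify $[n]$ with the group $G=(\mathbb{Z}/p)^a$. Then $G$ acts on $[n]$ by translation, and on $\bbR^n$ by permuting coordinates. We use Volovikov's generalization of the Borsuk--Ulam theorem in the following form.

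\begin{theorem}[Volovikov~\cite{Vol}]\label{thm:vol}
Let $G$ act continuously on an $(n-2)$-acyclic finite cell complex $X$. For every continuous $G$-equivariant map $f\colon X\to\bbR^n$, there is a point $x\in X$ at which all coordinates of $f(x)$ are equal.
\end{theorem}

The next lemma is the usual way to pass from equal coordinates to envy-freeness; see~\cite{JPZ,DI,CRDS}. We refer to its indices $j\in[n]$ as \emph{positions}, to distinguish them from agents.

\begin{lemma}\label{lem:ef}
Let $X$ be as in Theorem~\ref{thm:vol}. For each agent $i$ and position $j$, let $u_i(\cdot,j)\colon X\to\bbR$ be continuous, with $u_i(\gamma x,\gamma j)=u_i(x,j)$ for all $\gamma\in G$. Then there are a point $x\in X$ and a permutation $\pi$ of $[n]$ such that $u_i(x,\pi(i))\ge u_i(x,j)$ for all $i,j$.
\end{lemma}
\begin{proof}
Fix $\varepsilon>0$. Form the matrix with entries $\max\{0,\,u_i(x,j)-\max_k u_i(x,k)+\varepsilon\}$, and scale each row to have sum one. Its vector of column sums is a continuous equivariant function of $x$. By Theorem~\ref{thm:vol}, the matrix is doubly stochastic at some point $x$. By the Birkhoff--von Neumann theorem, its support contains a permutation $\pi$. Hence $u_i(x,\pi(i))>u_i(x,j)-\varepsilon$ for all $i,j$. Now let $\varepsilon\to0$ along a sequence on which $\pi$ is constant and $x$ converges.\qed
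\end{proof}

\section{Existence of EF1 under any matroid}\label{sec:main}
Our main theorem does not need monotonicity if it is stated in terms of EF[1,1].

\begin{theorem}\label{thm:main}
Let $n$ be a prime power and let $\calM$ be an $n$-colorable matroid. For any valuations, there is a complete EF[1,1] allocation in which each bundle is independent after the removal of at most one good. If $M$ is a union of $n$ disjoint bases, then all bundles can be taken to have the same size. For monotone valuations, the allocation is EF1.
\end{theorem}

We first explain where the known methods stop, and then give the proof.

\subsection{Potential approaches to Theorem~\ref{thm:main}}
The envy-cycle algorithm~\cite{Lipton} hands each new good to an agent whom nobody envies. Under a constraint, that agent may be unable to accept any remaining good, and the algorithm can stop with many goods left.

A topological argument on complete feasible allocations meets a different difficulty. For two agents, one would like to walk from a pair of bases $(B_1,B_2)$ to the pair $(B_2,B_1)$ by exchanging one pair of goods at a time. The existence of such walks in general matroids is the subject of old conjectures of Gabow~\cite{Gabow} and White~\cite{White}. For more agents, one would need higher connectivity as well.

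For size constraints, Cookson et al.~\cite{CRDS} gain connectivity by leaving every bundle one good short. Their proof is an induction on the goods, and it benefits from the fact that any good can fill any vacancy. This fails in a matroid. A good may be useless to a position, and committing it there can use up the vacancy of another position.

We therefore do not build the space good by good. We start from the contractible polytope of all fractional allocations, and impose the rank requirements one position at a time. We show that each requirement removes only a part whose homology lies in high degrees.

\subsection{Our approach: Proof of Theorem~\ref{thm:main}}
Until the end of the proof of Proposition~\ref{prop:pairs}, we work with a matroid of rank $r\ge2$ whose ground set $E$ is the disjoint union of $n$ bases $B_1,\ldots,B_n$. A \emph{core} is an independent set of size $r-1$. We will reduce to this situation by adding dummy goods.

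\subsubsection{Configuration space}
Let $\Delta$ be the simplex with vertex set $[n]$. The points of $\Pi=\Delta^E$ are the fractional allocations $x=(x_{gj})$, where $x_{gj}\ge0$ and $\sum_jx_{gj}=1$ for each good $g$. Let
\[
P_j(x)=\{g\in E: x_{gj}=1\}
\]
be the set of goods that position $j$ owns entirely. The cells of $\Pi$ are products $\prod_g\sigma_g$ of faces of $\Delta$. On the relative interior of such a cell, $P_j$ is the constant set $\{g:\sigma_g=\{j\}\}$. Passing to a face of a cell can only enlarge the sets $P_j$, so lower bounds on their ranks define subcomplexes. For $U\subseteq[n]$, put
\[
K_U=\{x\in\Pi:\ \rk P_j(x)\ge r-1\text{ for }j\in U,\ \ \rk P_j(x)=r\text{ for }j\notin U\}.
\]

\begin{lemma}\label{lem:acyclic}
For every $U\subseteq[n]$, the complex $K_U$ is $(|U|-1)$-acyclic.
\end{lemma}
\begin{proof}
Let $q_j=r-1$ for $j\in U$, and $q_j=r$ otherwise.

\smallskip\noindent\emph{Step 1: Reduction to one flat.}
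For $0\le t\le n$, let $\Pi_t$ be the subcomplex on which $\rk P_j\ge q_j$ for all $j\le t$. Then $\Pi_0=\Pi$ is contractible and $\Pi_n=K_U$. It suffices to show that
\begin{equation}\label{eq:rel}
H_d(\Pi_{t-1},\Pi_t)=0\qquad\text{for all }t\in[n]\text{ and }d\le|U|.
\end{equation}
Indeed, (F1) then gives $H_d(\Pi,K_U)=0$ for $d\le|U|$, and this group is $\widetilde H_{d-1}(K_U)$.

Fix $t$. The relative chain complex in \eqref{eq:rel} has as its basis the cells of $\Pi_{t-1}$ with $\rk P_t<q_t$. Filter it by the rank of $P_t$. When we pass to a face, either the span of $P_t$ stays the same or its rank increases. Each quotient of the filtration is therefore a direct sum of complexes $C^Z$, indexed by flats $Z$ with $\rk Z<q_t$. The basis of $C^Z$ consists of the cells of $\Pi_{t-1}$ for which $P_t$ has span $Z$. By (F1), it suffices to prove that $C^Z$ has no homology in degrees at most $|U|$.

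Fix $Z$, and let $\rho=\rk Z\le q_t-1$. For $g\in Z$, let $D_g$ be the simplicial chain complex of $\Delta$. For $g\notin Z$, let $D_g$ be the quotient of this complex by the vertex $t$. The basis of $\bigotimes_gD_g$ consists of the cells of $\Pi$ with $P_t\subseteq Z$. Set
\[
q'_j=q_j\ \ (j<t),\qquad q'_t=\rho,\qquad q'_j=0\ \ (j>t),
\]
and call such a cell \emph{admissible} if $\rk P_j\ge q'_j$ for all $j$. Then $C^Z$ is the subcomplex of $\bigotimes_gD_g$ spanned by the admissible cells.

\smallskip\noindent\emph{Step 2: Reduction to stars.}
Give each good $g$ a \emph{home} $h(g)\in[n]$. If $g\in Z$, its home is the index $j$ with $g\in B_j$. If $g\notin Z$, its home is $t$.

Let $T_g\subseteq D_g$ be the subcomplex spanned by the vertices and by the edges containing $h(g)$. Let $R_g$ be spanned by the chains $\tau$ and $\partial\tau$, where $\tau$ runs over the faces of $\Delta$ that contain $h(g)$ and have dimension at least two. The chain $\partial\tau$ equals $\pm(\tau-h(g))$ plus a combination of faces containing $h(g)$. Hence these chains, together with the basis of $T_g$, form a basis of $D_g$. It follows that $D_g=T_g\oplus R_g$ as chain complexes. Moreover, $R_g$ has zero homology and lies in positive degrees.

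Admissibility of a cell depends only on which of its factors are vertices, and on what these vertices are. Therefore
\[
C^Z\cong\bigoplus_{J\subseteq E}\Bigl(\bigotimes_{g\in J}R_g\Bigr)\otimes C_J,
\]
where $C_J$ is the subcomplex of $\bigotimes_{g\notin J}T_g$ spanned by the basis elements with $\rk P_j\ge q'_j$ for all $j$. By the K\"unneth formula, the summands with $J\ne\emptyset$ have zero homology. It remains to study $C_\emptyset$.

\smallskip\noindent\emph{Step 3: Reduction to matroid complexes.}
In a basis cell of $C_\emptyset$, each good $g$ is in one of three states. It is at the vertex $h(g)$, or at a vertex $j\ne h(g)$, or on an edge $\{h(g),j\}$. In the first case we say that $g$ is \emph{at home}, and in the other two that it is \emph{sent to} $j$. A good outside $Z$ is never at home, because the vertex $t$ is zero in $D_g$.

The boundary map moves one good from an edge to one of its two endpoints. Filter $C_\emptyset$ by the number of goods at home. In the quotients, only the endpoint other than $h(g)$ survives. The boundary map of the quotients therefore preserves, for every $j$, both the set $Y_j$ of goods at home at $j$ and the set $Q_j$ of goods sent to $j$. So the quotients split into summands indexed by these sets, which partition $E$. Note that
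\begin{equation}\label{eq:home}
Y_j\subseteq B_j\cap Z,\qquad\text{so that}\qquad \rk Y_j=|Y_j|\le\rho.
\end{equation}

Fix a nonzero summand. A basis cell in it is determined by the subsets $S_j\subseteq Q_j$ of goods that lie on edges, and its degree is $\sum_j|S_j|$. The admissibility condition is
\begin{equation}\label{eq:adm}
\rk\bigl(Y_j\cup(Q_j\setminus S_j)\bigr)\ge q'_j\qquad\text{for every }j.
\end{equation}
Put $\delta_j=\max\{q'_j-|Y_j|,0\}$. Contract $Y_j$ in our matroid and restrict to $Q_j$. The result has rank at least $\delta_j$, because the summand is nonzero. Truncate it to rank $\delta_j$, and let $\calN_j$ be the dual of the truncation. Condition \eqref{eq:adm} says that $Q_j\setminus S_j$ spans the truncation, which means that $S_j$ is independent in $\calN_j$. Hence the summand is isomorphic to $\bigotimes_jL(\calN_j)$.

The matroid $\calN_j$ has rank $|Q_j|-\delta_j$. By Theorem~\ref{thm:shell} and the K\"unneth formula, the summand can have homology only in degree
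\[
\sum_j\bigl(|Q_j|-\delta_j\bigr)=nr-\sum_j\bigl(|Y_j|+\delta_j\bigr)=\sum_j\bigl(r-\max\{q'_j,|Y_j|\}\bigr).
\]
We bound the last sum using \eqref{eq:home}. For $j\ne t$, we have $q'_j\le q_j$ and $|Y_j|\le\rho\le r-1\le q_j$, so the $j$th term is at least $r-q_j$. For $j=t$, the term equals $r-\rho\ge r-q_t+1$. The degree is thus at least $\sum_j(r-q_j)+1=|U|+1$. By (F1), $C_\emptyset$ has no homology in degrees at most $|U|$, which proves \eqref{eq:rel}.\qed
\end{proof}

Our configuration space is
\[
K=\bigcup_{j\in[n]}K_{[n]-j}.
\]
At a point of $K$, every position entirely owns a core, and some position entirely owns a basis. The group $G$ acts on $K$ by permuting positions. An intersection of $t$ of the complexes $K_{[n]-j}$ is a complex $K_U$ with $|U|=n-t$, and so is $(n-t-1)$-acyclic by Lemma~\ref{lem:acyclic}. By (F2), $K$ is $(n-2)$-acyclic.

\subsubsection{Virtual valuations}
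Adding a constant to $v_i$ changes none of agent $i$'s comparisons. In this part and the next, we therefore assume that every core has positive value for every agent.

For $x\in K$ and a position $j$, let the \emph{cost} of a good $g$ be $c_j(x,g)=2(1-x_{gj})$. For a core $F$, define
\[
c_j(x,F)=\sum_{g\in F}c_j(x,g),\qquad
\mu_j(x,F)=\min\bigl\{1,\max\{0,\,r(1-c_j(x,F))\}\bigr\}.
\]
The weight $\mu_j(x,F)$ is positive exactly when $c_j(x,F)<1$. It equals one exactly when $c_j(x,F)\le1-1/r$. The \emph{virtual valuation} of agent $i$ is
\[
\hat v_i(x,j)=\max\{\mu_j(x,F)\,v_i(F): F\text{ is a core}\}.
\]
This function is continuous in $x$, and $\hat v_i(\gamma x,\gamma j)=\hat v_i(x,j)$ for all $\gamma\in G$. It is positive, since $P_j(x)$ contains a core, and that core has cost zero.

\subsubsection{Rounding}
Algorithm~\ref{alg:round} turns a point of $K$ and an assignment of positions into two cores $F_i^+$ and $F_i^-$ for each agent $i$. The first is good enough for its owner. The second is obtained from it by at most one exchange, and is modest in the eyes of every agent.

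\begin{algorithm}[ht]
\caption{Rounding into pairs of cores}\label{alg:round}
\begin{algorithmic}[1]
\REQUIRE a point $x\in K$ and a permutation $\pi$ of $[n]$
\FOR{each agent $i$, with $j=\pi(i)$}
\STATE let $F_i^+$ be a core attaining the maximum in $\hat v_i(x,j)$
\STATE let $g_i$ be a good of $F_i^+$ with the largest cost $c_j(x,g_i)$
\IF{$\rk P_j(x)=r$}
\STATE choose $z_i\in P_j(x)\setminus F_i^+$ such that $F_i^++z_i$ is a basis
\ELSE
\STATE choose $z_i\in P_j(x)\setminus(F_i^+-g_i)$ such that $F_i^+-g_i+z_i$ is a core
\ENDIF
\STATE $F_i^-\leftarrow F_i^+-g_i+z_i$
\ENDFOR
\end{algorithmic}
\end{algorithm}

The good $g_i$ exists because $r\ge2$. The good $z_i$ exists by the augmentation property, since $P_j(x)$ contains a basis in the first case and a core in the second. In both cases $F_i^-$ is a core. In the second case we allow $z_i=g_i$.

\begin{lemma}\label{lem:round}
The sets $F_i^+\cup F_i^-$ produced by Algorithm~\ref{alg:round} are pairwise disjoint, and at least one of them is a basis. Moreover, for all agents $i$ and $\ell$,
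\[
v_i(F_i^+)\ge\hat v_i(x,\pi(i))\qquad\text{and}\qquad \hat v_\ell(x,\pi(i))\ge v_\ell(F_i^-).
\]
\end{lemma}
\begin{proof}
Fix $i$ and let $j=\pi(i)$. Since $\hat v_i(x,j)>0$, we have $\mu_j(x,F_i^+)>0$, and so $c_j(x,F_i^+)<1$. Thus $x_{gj}>\frac12$ for all $g\in F_i^+$. The same holds for $z_i$, which lies in $P_j(x)$. No good has more than half of its weight at two positions, so the sets $F_i^+\cup F_i^-$ are disjoint. By the definition of $K$, the first case of the algorithm occurs for some agent. For that agent, $F_i^+\cup F_i^-=F_i^++z_i$ is a basis.

The first inequality holds because $\mu_j(x,F_i^+)\le1$. For the second, note that $g_i$ carries at least a $1/r$ fraction of the cost of $F_i^+$, while $z_i$ has cost zero. Hence
\[
c_j(x,F_i^-)\le(1-1/r)\,c_j(x,F_i^+)\le1-1/r.
\]
So $\mu_j(x,F_i^-)=1$, and therefore $\hat v_\ell(x,j)\ge v_\ell(F_i^-)$ for every agent $\ell$.\qed
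\end{proof}

All of our allocations are built from the following statement.

\begin{proposition}\label{prop:pairs}
Let $n$ be a prime power. Consider a matroid of rank $r\ge2$ whose ground set is a union of $n$ disjoint bases, and arbitrary valuations. There are cores $F_i^+,F_i^-$ and goods $g_i\in F_i^+$, for $i\in[n]$, such that
\begin{enumerate}
\item[(a)] $F_i^+-g_i\subseteq F_i^-$ for all $i$;
\item[(b)] the sets $F_i^+\cup F_i^-$ are pairwise disjoint, and at least one of them is a basis;
\item[(c)] $v_i(F_i^+)\ge v_i(F_\ell^-)$ for all agents $i,\ell$.
\end{enumerate}
\end{proposition}
\begin{proof}
Since $K$ is $(n-2)$-acyclic, Lemma~\ref{lem:ef} applies to the virtual valuations. It gives $x\in K$ and $\pi$ with $\hat v_i(x,\pi(i))\ge\hat v_i(x,j)$ for all $i,j$. Run Algorithm~\ref{alg:round} on $x$ and $\pi$. Property (a) holds by construction, and (b) is part of Lemma~\ref{lem:round}. For (c),
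\begin{alignat*}{2}
v_i(F_i^+)&\ge\hat v_i(x,\pi(i))&\qquad&\text{by Lemma~\ref{lem:round},}\\
&\ge\hat v_i(x,\pi(\ell))&&\text{by the choice of $x$ and $\pi$,}\\
&\ge v_i(F_\ell^-)&&\text{by Lemma~\ref{lem:round}.}
\end{alignat*}
This proves the proposition.\qed
\end{proof}

We can now finish the proof of the main theorem.

\begin{proof}[of Theorem~\ref{thm:main}]
Partition $M$ into independent sets $I_1,\ldots,I_n$, choosing bases if this is possible, and let $r=\max_j|I_j|$. If $r\le1$, then $(I_1,\ldots,I_n)$ is itself a complete feasible EF[1,1] allocation. So assume $r\ge2$.

Add $nr-|M|$ dummy goods to obtain a set $E$, and put $v_i(S)=v_i(S\cap M)$ for $S\subseteq E$. Declare $S\subseteq E$ independent if $|S|\le r$ and $S\cap M$ is independent in $\calM$. This defines a matroid, namely a truncation of the direct sum of $\calM$ and a free matroid. Filling each $I_j$ with dummies up to size $r$ partitions $E$ into $n$ bases. Apply Proposition~\ref{prop:pairs} to this matroid.

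By (a), each set $F_i^+\cup F_i^-$ has $r-1$ or $r$ goods. Since $|E|=nr$, the number of goods outside these disjoint sets equals the number of sets of size $r-1$. Add one such good to each of those sets. We obtain a partition $(A_1,\ldots,A_n)$ of $E$ into sets of size $r$.

Each of $F_i^+$ and $F_i^-$ arises from $A_i$ by deleting one good. So $A_i$ is independent after one deletion, and the partition is EF[1,1] by (c). Both properties survive the removal of the dummies. If $M$ is a union of $n$ disjoint bases, then no dummies were added, and all bundles have size $r$.\qed
\end{proof}

\section{Feasible versions}\label{sec:feasible}
We now turn to allocations that satisfy the constraint exactly. In this section all valuations are monotone.

A \emph{laminar constraint} consists of a family $\mathcal L$ of subsets of $M$, any two of which are disjoint or nested, and an integer capacity $k_L\ge0$ for each $L\in\mathcal L$. A bundle $S$ is independent if $|S\cap L|\le k_L$ for all $L\in\mathcal L$. These bundles form a matroid. If $\mathcal L$ partitions $M$, its members are called \emph{categories}, and we speak of \emph{cardinality constraints}.

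A laminar constraint is $n$-colorable if and only if $|L|\le nk_L$ for all $L$. Necessity is clear. For sufficiency, order the goods so that every $L$ is an interval, and deal them to the agents cyclically.

The results of this section are as follows.

\begin{theorem}\label{thm:charity}
Let $n$ be a prime power and let $\calM$ be an $n$-colorable matroid. For any monotone valuations, there is a feasible EF1 allocation that leaves at most $n-1$ goods unallocated.
\end{theorem}

\begin{theorem}\label{thm:card}
Let $n$ be a prime power, and consider cardinality constraints with $|L|\le nk_L$ for every category $L$. For any monotone valuations, there is a complete feasible EF2 allocation.
\end{theorem}

\begin{theorem}\label{thm:laminar}
Let $n$ be a prime power, and consider a laminar constraint with $|L|\le n(k_L-1)$ for every $L\in\mathcal L$. For any monotone valuations, there is a complete feasible EF1 allocation.
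\end{theorem}

\begin{proof}[of Theorem~\ref{thm:charity}]
As in the proof of Theorem~\ref{thm:main}, we may assume $r\ge2$, add dummies, and apply Proposition~\ref{prop:pairs}. By (b), there is an agent $i^*$ for whom $F_{i^*}^+\cup F_{i^*}^-$ is a basis. Let $A_{i^*}$ be this basis, and let $A_i=F_i^+$ for $i\ne i^*$. These bundles are disjoint and independent. They contain $n(r-1)+1$ of the $nr$ goods.

By (a), we have $A_\ell-g_\ell\subseteq F_\ell^-$ for every agent $\ell$, including $i^*$. Monotonicity and (c) give
\[
v_i(A_i)\ge v_i(F_i^+)\ge v_i(F_\ell^-)\ge v_i(A_\ell-g_\ell)
\]
for all $i,\ell$. Removing the dummies yields the required allocation.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:card}]
Add dummies, which no agent values, so that each category $L$ has exactly $nk_L$ goods. The resulting matroid has rank $r=\sum_Lk_L$, and its ground set is a union of $n$ disjoint bases. If $r\le1$, any complete feasible allocation is EF1. Otherwise, apply Proposition~\ref{prop:pairs}.

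Each core $F_i^+$ is at capacity in all categories but one, where it has a single vacancy. In each category $L$, the number of goods outside $\bigcup_iF_i^+$ therefore equals the number of agents whose vacancy is in $L$. Give one of these goods to each such agent, and let $f_i$ be the good that agent $i$ receives. The allocation $A_i=F_i^++f_i$ is complete and feasible. By monotonicity, (a) and (c),
\[
v_i(A_i)\ge v_i(F_i^+)\ge v_i(F_\ell^-)\ge v_i(F_\ell^+-g_\ell)=v_i(A_\ell\setminus\{f_\ell,g_\ell\})
\]
for all $i,\ell$. Hence the allocation is EF2, and it remains so without the dummies.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:laminar}]
The laminar constraint with capacities $k_L-1$ is $n$-colorable. Apply Theorem~\ref{thm:main} to it. We obtain a complete EF1 allocation in which each bundle respects these reduced capacities after the removal of at most one good. So each bundle contains at most $k_L$ goods of every $L$.\qed
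\end{proof}

Theorem~\ref{thm:card} carries over to \emph{transversal matroids}. Here each good is eligible for certain slots, and a bundle is independent if its goods can be matched to distinct slots. We use a reduction of B\'erczi, Schwarcz and Yamaguchi~\cite{BSY}. Split the goods into $n$ independent sets, and fix a matching for each set. This assigns every good to a slot, with at most $n$ goods per slot. Treat the goods of each slot as a category of capacity one. Every bundle that respects these capacities is independent in the transversal matroid. Thus, for prime-power $n$ and monotone valuations, every $n$-colorable transversal matroid admits a complete feasible EF2 allocation.

\section{Conclusion and discussion}\label{sec:conclusion}
We showed that, for a prime-power number of agents with arbitrary monotone valuations, EF1 is compatible with every $n$-colorable matroid up to one good per agent. That good may either be an excess in a bundle or remain unallocated. For cardinality constraints, and for laminar constraints with slack, we obtained complete feasible allocations.

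Two gaps remain. The first is the restriction to prime powers. Lemma~\ref{lem:acyclic} and the rounding hold for every $n$, and the restriction enters only through Theorem~\ref{thm:vol}. Removing it from Theorem~\ref{thm:main} would give EF1 allocations into bundles of equal size for every $n$, which is left open in~\cite{CRDS}.

The second is the one good per agent. The cores in Proposition~\ref{prop:pairs} can be rearranged into a complete feasible allocation by augmenting paths, but such paths may change many goods in one bundle. We do not know whether complete feasible EF1 allocations exist under every $n$-colorable matroid. A natural next case is whether EF2 can be replaced by EF1 in Theorem~\ref{thm:card}.

Finally, our proof gives no efficient algorithm. It would be interesting to know whether the allocation of Theorem~\ref{thm:charity} can be found with polynomially many value and independence queries.

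\end{document}
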